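\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\SCD}{SCD}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dent}{dent}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\strexp}{str-exp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\bc}{bc}
\newcommand{\cconv}{\overline{\conv}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\pten}{\mathbin{\widehat{\otimes}_\pi}}
\newcommand{\iten}{\mathbin{\widehat{\otimes}_\varepsilon}}
\newcommand{\cat}{{}^\frown}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
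\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[SCD points in tensor products and Lipschitz-free spaces]{Slicely countably determined points in tensor products and Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unit ball of $X\pten Y$ is slicely countably determined (SCD) if and only if the unit balls of $X$ and $Y$ are. This comes from a pointwise theorem which removes the need for a denting point in a result of Langemets, L\~oo, Mart\'in, and Rueda Zoca. Two natural strengthenings are false. There is a non-separable space $X$ such that every point of $B_X$ is an SCD point while $B_{X\pten X}$ has none. Moreover, the projective tensor product of two SCD spaces need not be an SCD space, even if both factors have separable duals or both have the Radon--Nikod\'ym property. Finally, for every complete metric space $M$, we show that the set of all SCD points of $B_{\F(M)}$ is the closed convex hull of the strongly exposed points, and we give a vector-valued version of this formula.
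\end{abstract}

\maketitle

\section{Introduction}

Slicely countably determined sets were defined by A.~Avil\'es, V.~Kadets, M.~Mart\'in, J.~Mer\'i, and V.~Shepelska \cite{AKMMS}. A bounded convex subset $A$ of a Banach space is an \emph{SCD set} if it has countably many slices such that every slice of $A$ contains one of them. A separable Banach space is an \emph{SCD space} if all its bounded convex subsets are SCD. This class contains the separable spaces with the Radon--Nikod\'ym property (RNP) and the spaces with separable dual, and it contains no space with the Daugavet property.

J.~Langemets, M.~L\~oo, M.~Mart\'in, and A.~Rueda Zoca \cite{LLMR} localized this notion. A sequence $\{V_n\colon n\in\N\}$ of non-empty subsets of $A$ is \emph{determining} for $a\in A$ if $a\in\cconv\{x_n\colon n\in\N\}$ for every choice of $x_n\in V_n$. The point $a$ is an \emph{SCD point}, written $a\in\SCD(A)$, if some sequence of slices of $A$ is determining for it.

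The main theorem of \cite{LLMR} on tensor products says that $a\otimes b$ is an SCD point of $B_{X\pten Y}$ when one of $a,b$ is a denting point and the other is a non-zero SCD point \cite[Theorem~4.1]{LLMR}. It follows that $B_{X\pten Y}$ is SCD when both balls are SCD and one of them is the closed convex hull of its denting points \cite[Corollary~4.3]{LLMR}. The other criterion given there requires all operators from $X$ to $Y^*$ to be compact \cite[Theorem~4.4]{LLMR}. Later results on tensor products in \cite[Theorem~5.1]{BBGS} and \cite[Theorem~C]{LMS} also assume that a factor has slices of small diameter. Whether $X\pten Y$ is an SCD space whenever $X$ and $Y$ are is recorded as an open problem in \cite[Section~4]{LLMR}; some positive cases appear in \cite[Example~3.14]{AKMMS}. The purpose of this paper is to settle the stability problem for unit balls, for points, and for spaces, and to complete the description of SCD points in Lipschitz-free spaces.

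In Section~\ref{sec:tensor} we extend \cite[Theorem~4.1]{LLMR} to a class of points which includes all denting points and all points of an SCD unit ball (see Theorem~\ref{thm:points}). As a consequence, with no assumption on the spaces,
\[
B_{X\pten Y}\text{ is an SCD set}\quad\Longleftrightarrow\quad B_X\text{ and }B_Y\text{ are SCD sets}
\]
(see Theorem~\ref{thm:balls}).

Section~\ref{sec:counter} shows where stability ends. The tensor product of two norm-one SCD points need not be an SCD point, even in separable spaces, and the condition $\SCD(B_X)=B_X$ is not stable in non-separable spaces (see Theorem~\ref{thm:nopoints}). We then solve the problem for SCD spaces in the negative (see Theorem~\ref{thm:spaces}). Here we build on the work of M.~L\~oo and Y.~Perreau \cite{LP}, who recently found a space with an unconditional basis which is not SCD.

Section~\ref{sec:free} concerns Lipschitz-free spaces over complete metric spaces $M$. In \cite[Theorems~5.1 and~5.3]{LLMR}, the SCD points of $B_{\F(M)}$ \emph{of norm one} are described by means of denting points, and by means of strongly exposed points when $M$ is \emph{compact}. We remove both restrictions:
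\[
\SCD(B_{\F(M)})=\cconv\bigl(\strexp(B_{\F(M)})\bigr).
\]
In fact we obtain a vector-valued formula (see Theorem~\ref{thm:free}). Section~\ref{sec:appl} contains some applications.

We close the introduction with notation. Banach spaces are non-zero. They are real or complex in Section~\ref{sec:tensor} and real afterwards. Slices of $B_X$ are the sets
\[
S(B_X,x^*,\alpha)=\{x\in B_X\colon \re x^*(x)>1-\alpha\}\qquad(x^*\in S_{X^*},\ \alpha>0);
\]
in particular, $B_X$ is a slice of itself. We write $\ext(A)$, $\dent(A)$, and $\strexp(A)$ for the sets of extreme, denting, and strongly exposed points of $A$. The projective and injective tensor products are $X\pten Y$ and $X\iten Y$, and $A\otimes B=\{x\otimes y\colon x\in A,\,y\in B\}$. Recall that $B_{X\pten Y}=\cconv(B_X\otimes B_Y)$ and that $(X\pten Y)^*$ is the space of bounded bilinear forms on $X\times Y$. Hence, for each slice $W$ of $B_{X\pten Y}$ there is $y\in B_Y$ such that $\{x\in B_X\colon x\otimes y\in W\}$ is non-empty, and this set is then a slice of $B_X$.

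We use the following facts from \cite[Section~2]{LLMR}. All numbered references to that paper follow its November 2023 version.
\begin{enumerate}
\item[(F1)] A sequence $\{V_n\}$ is determining for $a$ if and only if every slice containing $a$ contains some $V_n$.
\item[(F2)] A point with a determining sequence of relatively weakly open sets is an SCD point.
\item[(F3)] The set $\SCD(B_X)$ is closed, convex, and balanced, and it contains $\dent(B_X)$. It is empty if $X$ has the Daugavet property.
\item[(F4)] $B_X$ is an SCD set if and only if $X$ is separable and $\SCD(B_X)=B_X$.
\end{enumerate}

\section{SCD points in projective tensor products}\label{sec:tensor}

The following notion lets us treat denting points and SCD unit balls together.

\begin{definition}
Let $Y$ be a Banach space and $\eps>0$. A slice $T$ of $B_Y$ is \emph{$\eps$-determined} if there is a countable family $\mathcal T$ of slices of $B_Y$ such that, for every slice $T'$ of $B_Y$ with $T'\subseteq T$, the set $T'+\eps B_Y$ contains a member of $\mathcal T$. A point $b\in B_Y$ is a \emph{hereditary SCD point} if, for every $\eps>0$, it has a determining sequence of $\eps$-determined slices.
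\end{definition}

\begin{example}\label{ex:hereditary}
(a) {\slshape Denting points are hereditary SCD points.} Indeed, a slice $T$ of diameter at most $\eps$ is $\eps$-determined, with $\mathcal T=\{T\}$.

(b) {\slshape If $B_Y$ is an SCD set, then all its points are hereditary SCD points.} Indeed, the countable family from the definition of an SCD set is determining for every point, and it serves as $\mathcal T$ for every slice and every $\eps$.
\end{example}

These are the main results of the section.

\begin{theorem}\label{thm:points}
Let $X$ and $Y$ be Banach spaces, let $a\in B_X$, and let $b$ be a hereditary SCD point of $B_Y$. If $a\in\SCD(B_X)$, then $a\otimes b\in\SCD(B_{X\pten Y})$. The converse holds when $a\neq0$ and $\|b\|=1$.
\end{theorem}

\begin{theorem}\label{thm:balls}
Let $X$ and $Y$ be Banach spaces. Then $B_{X\pten Y}$ is an SCD set if and only if $B_X$ and $B_Y$ are SCD sets.
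\end{theorem}

We need two preliminary results. The first plays the role that Werner's lemma \cite{Werner} has in \cite{LLMR}.

\begin{lemma}\label{lem:affine}
Let $E$ be a Banach space and let $A\subseteq B_{E^{**}}$ be a set whose weak$^*$ closed convex hull contains $B_E$. Let $f\in S_{E^*}$, $g\in B_{E^*}$, $\alpha,\eps>0$, and $c\in\R$. If $\re z(g)\geq c$ for every $z\in A$ with $\re z(f)>1-\alpha$, then $\re g\geq c-2\eps$ on $S(B_E,f,\alpha\eps)$.
\end{lemma}

\begin{proof}
Some $z\in A$ satisfies $\re z(f)>1-\alpha$, so $c\leq1$. The inequality
\[
\re z(g)\geq c-\frac2\alpha\bigl(1-\re z(f)\bigr)
\]
holds for all $z\in A$. If $\re z(f)>1-\alpha$, it follows from the hypothesis, and otherwise its right-hand side is at most $-1$. Both sides are affine and weak$^*$ continuous, so the inequality holds on $B_E$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:converse}
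Let $z\in\SCD(B_{X\pten Y})$ and $y^*\in S_{Y^*}$. If $u=(\Id\otimes y^*)(z)$ is not zero, then $u\in\SCD(B_X)$.
\end{proposition}

\begin{proof}
Let $\{W_n\}$ be a determining sequence of slices for $z$. Choose $y_n\in B_Y$ such that $S_n=\{x\in B_X\colon x\otimes y_n\in W_n\}$ is a slice. After rotating $y_n$, we may assume that $r_n:=y^*(y_n)\in[0,1]$. We claim that the slices $S_n$ and $-S_n$ together determine $u$.

Pick $x_n\in S_n$ and $x_n'\in-S_n$, and let $C$ be the closed convex hull of all these points. Since $z\in\cconv\{x_n\otimes y_n\}$, we have $u\in\cconv\{r_nx_n\}$. Likewise $-u\in\cconv\{r_nx_n'\}$. Hence $\pm u\in\cconv(C\cup\{0\})$.

If $0\notin C$, then the functionals $x^*$ with $\inf_C\re x^*>0$ form a non-empty open subset of $X^*$. Each of them satisfies $\re x^*(\pm u)\geq0$, that is, $\re x^*(u)=0$. This forces $u=0$, which is excluded. So $0\in C$, and therefore $u\in C$.
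\end{proof}

We will use two theorems of Choquet \cite[Proposition~25.13 and Theorem~27.9]{Choquet}. If $K$ is a compact convex subset of a locally convex space, then $\ext(K)$ is a Baire space, and the open slices of $K$ containing a given extreme point form a base of its neighbourhoods in $K$. Category arguments on dual balls were already combined with SCD sets, for a different purpose, in \cite[Section~4]{AKMMS}.

\begin{proof}[Proof of Theorem~\ref{thm:points}]
The converse follows from Proposition~\ref{prop:converse}, applied with a functional $y^*\in S_{Y^*}$ such that $y^*(b)=1$.

Suppose that the slices $S_n=S(B_X,x_n^*,\alpha_n)$ determine $a$. For each $j\in\N$, let $\mathcal D_j$ be a determining sequence for $b$ made of $\frac1j$-determined slices. Each member of each $\mathcal D_j$ comes with a countable family $\mathcal T$. Enumerate the union of all these families as $T_m=S(B_Y,y_m^*,\beta_m)$, $m\in\N$. As in \cite{LLMR}, consider
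\[
W_{n,m,k}=S\bigl(B_{X\pten Y},\,x_n^*\otimes y_m^*,\,1/k\bigr)\qquad(n,m,k\in\N).
\]
Let $\Phi$ be a bilinear form of norm one and let $\gamma<\re\Phi(a,b)$. By (F1), it suffices to find $n,m,k$ such that $\re\Phi>\gamma$ on $W_{n,m,k}$. Fix $\eps=1/j$ and $c\in\R$ with
\[
\gamma+5\eps<c<c+\eps<\re\Phi(a,b),
\]
and define $R\colon X\to Y^*$ by $(Rx)(y)=\Phi(x,y)$.

\emph{Step 1: a countable cover in the bidual.} The slice $\{y\in B_Y\colon\re\Phi(a,y)>c+\eps\}$ contains $b$, so it contains some $T=S(B_Y,y^*,\beta)\in\mathcal D_j$. Give $K=B_{Y^{**}}$ the weak$^*$ topology and put
\begin{align*}
\widetilde T&=\{y^{**}\in K\colon\re y^{**}(y^*)>1-\beta\},\\
C_n&=\{y^{**}\in K\colon\re y^{**}(Rx)\geq c\text{ for all }x\in S_n\}.
\end{align*}
The sets $C_n$ are closed. Let $y^{**}\in\widetilde T$. By Goldstine's theorem $T$ is dense in $\widetilde T$, so $\re y^{**}(Ra)\geq c+\eps$. Thus $\{x\in B_X\colon\re y^{**}(Rx)>c\}$ is a slice containing $a$, and it must contain some $S_n$. This proves that $\widetilde T\subseteq\bigcup_nC_n$.

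\emph{Step 2: a pair of slices on which $\Phi$ is large.} By the Krein--Milman theorem, $\widetilde T\cap\ext(K)$ is a non-empty open subset of the Baire space $\ext(K)$. Hence there are $n\in\N$ and an open set $O\subseteq\widetilde T$ with $\emptyset\neq O\cap\ext(K)\subseteq C_n$. Since $O$ is a neighbourhood of an extreme point, there are $f\in S_{Y^*}$ and $\alpha>0$ such that
\[
V=\{y^{**}\in K\colon\re y^{**}(f)>1-\alpha\}\subseteq O.
\]
For each $x\in S_n$, apply Lemma~\ref{lem:affine} with $A=\ext(K)$ and $g=Rx$. We get $\re\Phi\geq c-2\eps$ on $S_n\times T'$, where $T'=S(B_Y,f,\alpha\eps)$. Now $T'\subseteq V\cap B_Y\subseteq T$ and $T$ is $\eps$-determined, so $T_m\subseteq T'+\eps B_Y$ for some $m$. Consequently,
\begin{equation}\label{eq:pair}
\re\Phi(x,y)\geq c-3\eps\qquad(x\in S_n,\ y\in T_m).
\end{equation}

\emph{Step 3: passing to the tensor product.} Put $\delta=\min\{\alpha_n,\beta_m,1\}$. Suppose that $x\in B_X$ and $y\in B_Y$ satisfy $\re\bigl(x_n^*(x)y_m^*(y)\bigr)>1-\delta$. Replacing $(x,y)$ by $(\theta x,\overline\theta y)$ with $|\theta|=1$ does not change $x\otimes y$, so we may assume that $x_n^*(x)\geq0$. Then both $x_n^*(x)$ and $\re y_m^*(y)$ exceed $1-\delta$. Hence $x\in S_n$, $y\in T_m$, and \eqref{eq:pair} applies. Lemma~\ref{lem:affine} with $A=B_X\otimes B_Y$ now gives $\re\Phi\geq c-5\eps>\gamma$ on $W_{n,m,k}$ as soon as $1/k\leq\delta\eps$.
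\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balls}]
The space $X\pten Y$ is separable if and only if $X$ and $Y$ are. If $B_X$ and $B_Y$ are SCD, then $B_X\otimes B_Y\subseteq\SCD(B_{X\pten Y})$ by Theorem~\ref{thm:points} and Example~\ref{ex:hereditary}(b). So $B_{X\pten Y}$ is SCD by (F3) and (F4).

Conversely, suppose that $B_{X\pten Y}$ is SCD. Fix $y\in S_Y$ and $y^*\in S_{Y^*}$ with $y^*(y)=1$. Proposition~\ref{prop:converse}, applied to the points $a\otimes y$, shows that $B_X\setminus\{0\}\subseteq\SCD(B_X)$. By (F3) and (F4), $B_X$ is SCD. The argument for $B_Y$ is symmetric.
\end{proof}

We do not claim that being a hereditary SCD point is necessary for the first conclusion of Theorem~\ref{thm:points}. The next section shows, however, that the word ``hereditary'' cannot be deleted.

\section{Limits of the stability under tensor products}\label{sec:counter}

\subsection{Tensor products without SCD points}

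For a set $\Gamma$, let $\Gamma^{<\omega}$ be the tree of finite sequences in $\Gamma$, ordered by extension $\preceq$ and with root $\emptyset$. An \emph{antichain} is a set of pairwise incomparable nodes. Let $X_\Gamma$ be the completion of $c_{00}(\Gamma^{<\omega})$ under the norm
\[
\|x\|=\sup\Bigl\{\Bigl(\sum\nolimits_{t\in A}x(t)^2\Bigr)^{1/2}\colon A\text{ is an antichain}\Bigr\}.
\]
The unit vectors $e_t$ are $1$-unconditional. For $\Gamma=\{0,1\}$, this is the $2$-convexification of Rosenthal's stopping time space.

\begin{theorem}\label{thm:nopoints}
\leavevmode
\begin{enumerate}
\item[(a)] The separable space $X=\R\oplus_\infty\ell_2(L_1[0,1])$ has an SCD point of norm one in its unit ball, but $\SCD(B_{X\pten X})=\emptyset$.
\item[(b)] If $\Gamma$ is uncountable and $X=X_\Gamma$, then $\SCD(B_X)=B_X$, but $\SCD(B_{X\pten X})=\emptyset$.
\end{enumerate}
\end{theorem}

Say that $X$ has \emph{property (P)} if, for every sequence $\{S_n\}$ of slices of $B_X$, there are points $x_n\in S_n$ and a bounded operator $U\colon X\to\ell_2$ such that $Ux_n=e_n$ for all $n$.

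\begin{lemma}\label{lem:P}
If $X$ and $Y$ have property (P), then $\SCD(B_{X\pten Y})=\emptyset$.
\end{lemma}

\begin{proof}
Let $\{W_n\}$ be slices of $B_{X\pten Y}$. Choose $v_n\in B_Y$ such that the sets $\{x\in B_X\colon x\otimes v_n\in W_n\}$ are slices, and apply (P) to them to get $x_n$ and $U$. The sets $\{y\in B_Y\colon x_n\otimes y\in W_n\}$ contain $v_n$, so they are slices too, and (P) gives points $y_n$ in them and an operator $V$. The bounded bilinear form $\langle Ux,Vy\rangle$ equals $1$ at every $x_n\otimes y_n\in W_n$. So $\{W_n\}$ does not determine $0$, and (F3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nopoints}(a)]
The origin is an SCD point of the unit ball of any infinite $\ell_2$-sum, and a pair of SCD points is an SCD point of the unit ball of an $\ell_\infty$-sum \cite[Propositions~3.7 and~3.3]{LLMR}. So $(1,0)\in\SCD(B_X)$, and it remains to check (P).

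Let $S_n=S(B_X,(t_n,g_n),\alpha_n)$, where $g_n=(g_{nj})_j\in\ell_2(L_\infty)$ and $|t_n|+\|g_n\|=1$. Choose non-negative $(a_{nj})_j\in S_{\ell_2}$ with $\sum_ja_{nj}\|g_{nj}\|=\|g_n\|$. Choose also signs $\sigma_{nj}$ and sets $G_{nj}$ of positive Lebesgue measure $|G_{nj}|$ such that
\[
\sigma_{nj}g_{nj}\geq\|g_{nj}\|-2^{-j-1}\alpha_n\quad\text{on }G_{nj}.
\]
We may take these sets pairwise disjoint. To do so, list them in a sequence, shrink them so that each has at most a third of the measure of the previous one, and remove from each all the later ones.

Take signs $s_n$ with $s_nt_n=|t_n|$, and define
\[
x_n=\Bigl(s_n,\Bigl(\frac{a_{nj}\sigma_{nj}}{|G_{nj}|}\chi_{G_{nj}}\Bigr)_j\Bigr),\qquad
U\bigl(s,(f_j)_j\bigr)=\Bigl(\sum_ja_{nj}\sigma_{nj}\int_{G_{nj}}f_j\Bigr)_n.
\]
Then $x_n\in S_n$ and $Ux_n=e_n$. By the Cauchy--Schwarz inequality and disjointness,
\[
\bigl\|U\bigl(s,(f_j)_j\bigr)\bigr\|^2\leq\sum_j\sum_n\Bigl(\int_{G_{nj}}|f_j|\Bigr)^2\leq\sum_j\|f_j\|_1^2.\qedhere
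\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nopoints}(b)]
Let $F$ be a non-empty finite set of nodes which is closed under taking initial segments, and let $L$ be its set of maximal nodes. Call a vector $x$ supported in $F$ a \emph{flow on $F$} if $|x(\emptyset)|=1$ and
\[
x(t)^2=\sum\{x(s)^2\colon s\in L,\ s\succeq t\}\qquad(t\in F).
\]
Incomparable nodes have disjoint sets of extensions, so flows have norm one. If $\gamma\in\Gamma$ occurs in no node of $F$, put
\[
L\cat\gamma=\{t\cat\gamma\colon t\in L\},\qquad u_\gamma=\sum_{t\in L}x(t)e_{t\cat\gamma}.
\]
Then $x+u_\gamma$ and $x-u_\gamma$ are flows on $F\cup L\cat\gamma$.

\emph{Step 1: $B_X$ is the closed convex hull of the flows.} Let $b\in B_X$ be supported in a set $F$ as above. Let $m(t)$ be the squared norm of the restriction of $b$ to $\{s\colon s\succeq t\}$. Then $m(\emptyset)\leq1$, $m(t)\geq b(t)^2$, and $m(t)$ is at least the sum of $m$ over the immediate successors of $t$. Starting at the root, we can therefore define $w\geq m$ on $F$ so that $w(\emptyset)=1$ and, for $t\in F\setminus L$, the value $w(t)$ is the sum of $w$ over the immediate successors of $t$ in $F$. Since $|b|\leq\sqrt w$, the vector $b$ is a convex combination of the flows obtained from $\sqrt w$ by changing signs.

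\emph{Step 2: every flow $x$ is an SCD point.} Take distinct $\gamma_1,\gamma_2,\ldots$ which do not occur in $F$. Let $G_k$ be the set of nodes extending some node of $L\cat\gamma_k$, and let $H_k$ be the complement of $F\cup G_k$. The set
\[
V_k=\Bigl\{y\in B_X\colon\bigl\|y|_F-x\bigr\|<\frac1k,\ \sum_{t\in L\cat\gamma_k}y(t)^2>1-\frac1{k^2}\Bigr\}
\]
is relatively weakly open and contains $x+u_{\gamma_k}$. Each node of $H_k$ is incomparable with each node of the antichain $L\cat\gamma_k$. So every $y\in V_k$ satisfies $\|y|_{H_k}\|<1/k$, and hence
\[
\bigl\|y-x-y|_{G_k}\bigr\|<2/k.
\]
Nodes in different sets $G_k$ are incomparable, so the subspaces $X_k$ of vectors supported in $G_k$ form an $\ell_2$-sum. Thus $\|f|_{X_k}\|\to0$ for every $f\in X^*$, and so $\sup_{y\in V_k}|f(y-x)|\to0$. By (F1) and (F2), $x$ is an SCD point. Step~1 and (F3) now give $\SCD(B_X)=B_X$.

\emph{Step 3: $X$ has property (P).} Let $\{S_n\}$ be slices of $B_X$. By Step~1, $S_n$ contains a flow $x_n$ on some $F_n$, with set of maximal nodes $L_n$. As $\Gamma$ is uncountable, there are distinct $\gamma_n\in\Gamma$ which occur in no node of $\bigcup_kF_k$. Let $u_n$ be the vector $u_{\gamma_n}$ associated with $x_n$. Since $x_n$ is the midpoint of $x_n\pm u_n\in B_X$, there is a sign $\sigma_n$ with $x_n+\sigma_nu_n\in S_n$.

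The sets $L_n\cat\gamma_n$ are pairwise disjoint, and their union $A$ is an antichain which misses every $F_k$. Restriction to $A$ is therefore a contraction from $X$ to $\ell_2(A)$ which maps the points $x_n+\sigma_nu_n$ to the orthonormal sequence $(\sigma_nu_n)$. This gives (P), and Lemma~\ref{lem:P} applies.
\end{proof}

\subsection{Tensor products of SCD spaces}

Let $D=\{0,1\}^{<\omega}$ be the binary tree. A \emph{branch} is a maximal chain of $D$. We consider three spaces.
\begin{itemize}
\item $H$ is the completion of $c_{00}(D)$ under the norm $\sup_\beta(\sum_{t\in\beta}x(t)^2)^{1/2}$, where $\beta$ runs over the branches. This is the $2$-convexification of the binary tree space studied in \cite{LP}.
\item $G$ is the dual of $X_{\{0,1\}}$.
\item $Z$ is a separable $\mathcal L_\infty$-space which contains $G$ isometrically and such that $Z/G$ has the RNP.
\end{itemize}
The norms of $H$ and $X_{\{0,1\}}$ satisfy $\|\sum x_i\|^2\leq\sum\|x_i\|^2$ for disjointly supported vectors, so their unit vector bases are shrinking. Hence $H^*$ is separable, and $G$ is a separable dual space and has the RNP.

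The space $Z$ exists by a theorem of J.~Bourgain and G.~Pisier \cite{BP}: every separable Banach space embeds isometrically in a separable $\mathcal L_\infty$-space in such a way that the quotient has the RNP. Since the RNP is a three-space property (see \cite{CG}), $Z$ has the RNP. Thus $H$, $G$, and $Z$ are SCD spaces.

\begin{theorem}\label{thm:spaces}
None of the spaces $H\pten H$, $H\pten Z$, $Z\pten Z$, and $G\iten G$ is an SCD space.
\end{theorem}

By contrast, Theorem~\ref{thm:balls} shows that the first three spaces have SCD unit balls, however the factors are renormed. The next lemma isolates the argument of L\~oo and Perreau \cite[Theorem~1.3]{LP} in the form we need.

\begin{lemma}\label{lem:tree}
Let $E$ be a Banach space containing vectors $(z_t)_{t\in D}$ such that
\begin{enumerate}
\item[(i)] the sums $\sum_{t\in A}\pm z_t$ over finite antichains $A$ are uniformly bounded;
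\item[(ii)] for every branch $\beta$ there is $f_\beta\in E^*$ with $f_\beta(z_t)=\chi_\beta(t)$ for all $t\in D$.
\end{enumerate}
Then $E$ is not an SCD space.
\end{lemma}

\begin{proof}
For a finite, possibly empty, antichain $A$, put $z_A=\sum_{t\in A}z_t$. The convex hull $K$ of these vectors is bounded and contains $0$. Let $\{S_n\}$ be slices of $K$. Starting with the root $s_0$, we choose nodes $s_n\succeq s_{n-1}$ and finite antichains $A_n$ such that $z_{A_n}\in S_n$ and some element of $A_n$ is an initial segment of $s_n$.

The slice $S_n$ contains some $z_A$. If an element of $A$ is comparable with $s_{n-1}$, let $s_n$ be the larger of the two and put $A_n=A$. Otherwise, take an infinite antichain $(t_k)$ of extensions of $s_{n-1}$. Each $A\cup\{t_k\}$ is an antichain, and $(z_{t_k})$ is weakly null by (i). So $z_A+z_{t_k}\in S_n$ for some $k$, and we put $s_n=t_k$ and $A_n=A\cup\{t_k\}$.

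A branch $\beta$ through all the nodes $s_n$ meets each $A_n$ exactly once. Hence $f_\beta(z_{A_n})=1$ for all $n$, and $\{S_n\}$ does not determine $0$. So $K$ is not an SCD set.
\end{proof}

For the space $Z$, we use Grothendieck's inequality inside an $\mathcal L_\infty$-space, as Bourgain and Pisier did to show that the RNP is not stable under projective tensor products \cite{BP}.

\begin{proof}[Proof of Theorem~\ref{thm:spaces}]
The coordinate functionals $e_t^*\in G$ are isometrically equivalent to an orthonormal system when $t$ runs over an antichain. Moreover, for every branch $\beta$,
\begin{equation}\label{eq:branch}
\sum_{t\in\beta}|g(e_t)|\leq\|g\|\qquad(g\in G),
\end{equation}
because finite sums $\sum\pm e_t$ along a branch have norm one in $X_{\{0,1\}}$.

Let $(X,(x_t))$ be either $(H,(e_t))$ or $(Z,(e_t^*))$. We claim that there is $\lambda\geq1$ for which the following hold.
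\begin{enumerate}
\item[(1)] For every finite antichain $A$, the vectors $x_t$, $t\in A$, lie in a subspace which is $\lambda$-isomorphic to some $\ell_\infty^N$, and $\sum_{t\in A}f(x_t)^2\leq\|f\|^2$ for all $f\in X^*$.
\item[(2)] For every branch $\beta$ there is a bounded operator $U_\beta\colon X\to\ell_2(D)$ with $U_\beta x_t=\chi_\beta(t)e_t$ for all $t\in D$.
\end{enumerate}
In $H$, the vectors $e_t$, $t\in A$, are isometrically the unit vector basis of $\ell_\infty^{|A|}$, and $U_\beta$ is the restriction to $\beta$. In $Z$, (1) follows from the definition of an $\mathcal L_\infty$-space and the first sentence of this proof. For (2), the map $g\mapsto\sum_{t\in\beta}g(e_t)e_t$ from $G$ to $\ell_2(D)$ factors through the inclusion $\ell_1\to\ell_2$, by \eqref{eq:branch}. It is therefore $2$-summing, and $2$-summing operators extend to every superspace \cite[Theorem~4.15]{DJT}.

Let $(Y,(y_t))$ also be one of these two pairs, with operators $V_\beta$, and put $z_t=x_t\otimes y_t\in X\pten Y$. Grothendieck's inequality \cite[Theorem~1.14]{DJT} states that a bilinear form $\Phi$ on $\ell_\infty^N\times\ell_\infty^{N'}$ satisfies
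\[
\sum_t|\Phi(u_t,v_t)|\leq K_G\|\Phi\|\max_i\Bigl(\sum_tu_t(i)^2\Bigr)^{1/2}\max_j\Bigl(\sum_tv_t(j)^2\Bigr)^{1/2}.
\]
With (1), this gives $\|\sum_{t\in A}\pm z_t\|\leq K_G\lambda^2$ for every finite antichain $A$. By (2), the bilinear form $\langle U_\beta x,V_\beta y\rangle$ takes the value $\chi_\beta(t)$ at $z_t$. So Lemma~\ref{lem:tree} applies to $X\pten Y$.

In $G\iten G$, put $z_t=e_t^*\otimes e_t^*$. The Cauchy--Schwarz inequality gives $\|\sum_{t\in A}\pm z_t\|\leq1$ for finite antichains $A$. For a branch $\beta$ and $\sigma\in\{-1,1\}^\beta$, the functional $\varphi_\sigma(g)=\sum_{t\in\beta}\sigma_tg(e_t)$ has norm at most one by \eqref{eq:branch}. The average $f_\beta$ of $\varphi_\sigma\otimes\varphi_\sigma$ over independent random signs is then bounded for the injective norm, and $f_\beta(z_t)=\chi_\beta(t)$. Lemma~\ref{lem:tree} applies again.
\end{proof}

\section{SCD points in Lipschitz-free spaces}\label{sec:free}

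Let $(M,d)$ be a metric space with at least two points and a base point $0$. For a Banach space $E$, let $\Lip_0(M,E)$ be the space of Lipschitz maps from $M$ to $E$ vanishing at $0$, normed by the Lipschitz constant. The Lipschitz-free space $\F(M)$ is the predual of $\Lip_0(M,\R)$ spanned by the evaluations $\delta_u$. Its unit ball is the closed convex hull of the \emph{molecules} $m_{u,v}=(\delta_u-\delta_v)/d(u,v)$. The dual of $\F(M)\pten X$ is $\Lip_0(M,X^*)$, with $f(\delta_u\otimes x)=f(u)(x)$.

\begin{theorem}\label{thm:free}
Let $M$ be a complete metric space and let $X$ be a Banach space with $\SCD(B_X)=B_X$. Then
\[
\SCD\bigl(B_{\F(M)\pten X}\bigr)=\cconv\bigl(\strexp(B_{\F(M)})\otimes B_X\bigr).
\]
In particular, $\SCD(B_{\F(M)})=\cconv(\strexp(B_{\F(M)}))$.
\end{theorem}

By \cite[Theorem~5.4]{GPR}, the molecule $m_{u,v}$ is strongly exposed if and only if there is $\delta>0$ such that
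\begin{equation}\label{eq:Z}
d(u,z)+d(z,v)-d(u,v)>\delta\min\{d(u,z),d(z,v)\}\qquad(z\in M\setminus\{u,v\}).
\end{equation}
If $M$ is complete and no pair satisfies this condition, then $M$ is a length space \cite{AM}. In that case $\F(M)\pten X$ has the Daugavet property for every $X$ \cite{MR}.

The proof of the theorem uses two lemmata. The first strengthens \cite[Proposition~2.7]{Veeorg}, which produces a denting point, and \cite[Lemma~3.13]{CGMR}, which produces a strongly exposed point when $M$ is compact.

\begin{lemma}\label{lem:ekeland}
Let $M$ be complete and let $S$ be a slice of $B_{\F(M)}$. Then $S$ contains a strongly exposed molecule, or it contains molecules $m_{u,v}$ with $d(u,v)$ arbitrarily small.
\end{lemma}

\begin{proof}
Suppose that the second alternative fails. Take $f\in\Lip_0(M,\R)$ of norm one and $c_0\in(0,1)$ such that $\{\mu\in B_{\F(M)}\colon f(\mu)>c_0\}\subseteq S$. The function
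\[
\rho(c)=\inf\{d(u,v)\colon f(m_{u,v})>c\}\qquad(c_0<c<1)
\]
is finite, positive, and non-decreasing. Taking for $c$ a point of continuity of $\rho$, we find $c'\in(c,1)$ with $\rho(c')<\frac32r$, where $r=\rho(c)$. Fix $\delta\in(0,\frac12)$ with $c'(1-\delta)-c>\delta$.

On the complete space $P=\{(u,v)\in M^2\colon d(u,v)\leq\frac32r\}$, the function
\[
\Psi(u,v)=f(u)-f(v)-c'd(u,v)
\]
is continuous and bounded above, and it takes a positive value. Ekeland's variational principle \cite{Ekeland} gives $(u,v)\in P$ with $\Psi(u,v)>0$ and
\begin{equation}\label{eq:ekeland}
\Psi(u',v')\leq\Psi(u,v)+\delta\bigl(d(u,u')+d(v,v')\bigr)\qquad((u',v')\in P).
\end{equation}
In particular $u\neq v$ and $m_{u,v}\in S$. It remains to verify \eqref{eq:Z}.

Suppose that \eqref{eq:Z} fails at some $z\notin\{u,v\}$, and assume first that $t:=d(u,z)\leq d(z,v)$. Then
\[
d(z,v)\leq d(u,v)-(1-\delta)t,
\]
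so $(z,v)\in P$. Also $(2-\delta)t\leq d(u,v)\leq\frac32r$, so $t<r$. By the definition of $r$, we have $f(u)-f(z)\leq ct$. Therefore
\[
\Psi(z,v)-\Psi(u,v)=-\bigl(f(u)-f(z)\bigr)+c'\bigl(d(u,v)-d(z,v)\bigr)\geq\bigl(c'(1-\delta)-c\bigr)t>\delta t,
\]
which contradicts \eqref{eq:ekeland}. If $d(z,v)<d(u,z)$, the same computation works with $t=d(z,v)$ and the pair $(u,z)$.
\end{proof}

The second lemma makes a Lipschitz map vanish on a sequence of short molecules, while hardly increasing it on any molecule. This is what allows us to reach points in the interior of the ball. The idea of perturbing a vector-valued Lipschitz map by composing it with almost contractive maps of the range is taken from \cite{MR}.

\begin{lemma}\label{lem:flat}
Let $E$ be a Banach space, $f\in\Lip_0(M,E)$, and $\eps>0$. There are numbers $\eta_n>0$ such that, whenever $d(u_n,v_n)\leq\eta_n$ for all $n$, some $h\in\Lip_0(M,E)$ satisfies
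\begin{enumerate}
\item[(a)] $\|h(u)-h(v)\|\leq(1+\eps)\|f(u)-f(v)\|$ for all $u,v\in M$;
\item[(b)] $h(u_n)=h(v_n)$ for all $n$;
\item[(c)] $\|h(u)-f(u)\|\leq\eps$ for all $u\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\eps_n>0$ with $\prod_n(1+\eps_n)\leq1+\eps$. Put $R_n=2^{-n-1}\eps$ and $r_n=R_ne^{-1/\eps_n}$, and define $\varphi_n\colon E\to E$ by
\[
\varphi_n(w)=\lambda_n(\|w\|)\,w,\qquad\lambda_n(t)=\min\{1,\eps_n\log^+(t/r_n)\}.
\]
Then $\varphi_n$ vanishes on $r_nB_E$ and is the identity outside $R_nB_E$, and $\|\varphi_n(w)-w\|\leq R_n$ for all $w$. It is $(1+\eps_n)$-Lipschitz, since for $0<\|w\|\leq\|w'\|$,
\[
\|\varphi_n(w')-\varphi_n(w)\|\leq\|w'-w\|+\eps_n\|w\|\log\frac{\|w'\|}{\|w\|}\leq(1+\eps_n)\|w'-w\|.
\]
Let $\eta_n=r_n/\bigl((1+\eps)(1+\|f\|)\bigr)$. Given the pairs $(u_n,v_n)$, put $h_0=f$ and
\[
h_n(u)=h_{n-1}(u_n)+\varphi_n\bigl(h_{n-1}(u)-h_{n-1}(u_n)\bigr).
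\]
Every $h_n$ satisfies the inequality in (a). Hence $\|h_{n-1}(v_n)-h_{n-1}(u_n)\|\leq r_n$, so $h_n(u_n)=h_n(v_n)$, and this equality persists at all later steps. The sequence $(h_n)$ converges uniformly to a map $h_\infty$ within uniform distance $\sum_nR_n=\eps/2$ of $f$. Take $h=h_\infty-h_\infty(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Write $\Sigma=\strexp(B_{\F(M)})$ and $C=\cconv(\Sigma\otimes B_X)$. If $\Sigma=\emptyset$, then $\F(M)\pten X$ has the Daugavet property by the results quoted above, and both sides are empty by (F3). So assume that $\Sigma\neq\emptyset$. Strongly exposed points are denting, so $C$ consists of SCD points by Theorem~\ref{thm:points} (with the factors interchanged) and (F3).

For the other inclusion, let $z$ be an SCD point, with determining slices $\{W_n\}$. Fix $f\in\Lip_0(M,X^*)$ and put
\[
s=\sup_Cf=\sup_{\mu\in\Sigma}\|f(\mu)\|,
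\]
where $f$ is also viewed as an operator from $\F(M)$ to $X^*$. By the Hahn--Banach theorem, it suffices to show that $f(z)\leq s$.

Choose $x_n\in B_X$ such that $S_n=\{\mu\in B_{\F(M)}\colon\mu\otimes x_n\in W_n\}$ is a slice. Let $\eps\in(0,1)$ and take the numbers $\eta_n$ from Lemma~\ref{lem:flat}. By Lemma~\ref{lem:ekeland}, each $S_n$ contains a molecule $\mu_n=m_{u_n,v_n}$ such that $\mu_n\in\Sigma$ or $d(u_n,v_n)\leq\eta_n$. Apply Lemma~\ref{lem:flat}, using the pair $(u_n,v_n)$ if $\mu_n\notin\Sigma$ and the pair $(0,0)$ otherwise, and call the resulting map $h_\eps$.

If $\mu_n\in\Sigma$, then $h_\eps(\mu_n\otimes x_n)\leq(1+\eps)s$ by (a). If not, then $h_\eps(\mu_n\otimes x_n)=0$ by (b). Since $\mu_n\otimes x_n\in W_n$ and $\{W_n\}$ determines $z$, we conclude that
\[
h_\eps(z)\leq(1+\eps)s.
\]
The maps $h_\eps$ have norm at most $2\|f\|$ and, by (c), converge pointwise to $f$ as $\eps\to0$. As the tensors $\delta_u\otimes x$ span a dense subspace, $h_\eps(z)\to f(z)$. Hence $f(z)\leq s$.
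\end{proof}

\section{Applications}\label{sec:appl}

The first consequence does not mention SCD points.

\begin{corollary}
If $M$ is a complete metric space, then every denting point of $B_{\F(M)}$ is a norm limit of strongly exposed points.
\end{corollary}

\begin{proof}
A denting point is an SCD point, so it lies in $\cconv(\strexp(B_{\F(M)}))$ by Theorem~\ref{thm:free}. Every slice containing it therefore contains a strongly exposed point, and such slices can have arbitrarily small diameter.
\end{proof}

Theorems~\ref{thm:balls} and~\ref{thm:free}, together with (F4), identify the vector-valued Lipschitz-free spaces whose unit ball is SCD.

\begin{corollary}
Let $M$ be a complete metric space and let $X$ be a Banach space. Then $B_{\F(M)\pten X}$ is an SCD set if and only if $M$ is separable, $B_{\F(M)}=\cconv(\strexp(B_{\F(M)}))$, and $B_X$ is an SCD set.
\end{corollary}

Our last application concerns the ball-covering index $\bc$. The equality $\bc(E)=1$ means that, for every $\alpha<1$, the sphere $S_E$ can be covered by countably many open balls $B(x_n,r_n)$ with $\|x_n\|\geq r_n+\alpha$. J.~Langemets, E.~M\~ottus, and N.~Saealle proved that, for separable $X$, the ball $B_X$ is SCD if and only if $\bc(X^*)=1$ \cite[Theorem~A]{LMS}. Among other things, they showed that $\bc(\mathcal L(X,Y^*))=1$ when $X$ and $Y$ are separable and both balls are closed convex hulls of sets of uniformly strongly exposed points \cite[Theorem~C]{LMS}. Since $\mathcal L(X,Y^*)=(X\pten Y)^*$, Theorem~\ref{thm:balls} gives the exact condition.

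\begin{corollary}
Let $X$ and $Y$ be separable Banach spaces. Then $\bc(\mathcal L(X,Y^*))=1$ if and only if $\bc(X^*)=\bc(Y^*)=1$.
\end{corollary}

\end{document}
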